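\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[subsection]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{rem}[dfn]{Remark}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakH}{\mathfrak{H}}
\newcommand{\frakk}{\mathfrak{k}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\diag}{\mathrm{diag}}
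\newcommand{\fini}{\mathrm{fin}}

\begin{document}

\title[Modules generated by nearly holomorphic modular forms]{A short proof of the classification of $(\mathfrak{g},K)$-modules generated by nearly holomorphic Hilbert-Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Horinaga's classification of the indecomposable $(\frakg,K)$-modules generated by nearly holomorphic Hilbert-Siegel modular forms.
The proof uses the Casimir element and Langlands' square-integrability criterion, and it needs no Eisenstein series.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Structure of nearly holomorphic modular forms}
Arithmetic questions on nearly holomorphic modular forms, such as those arising from special $L$ values, are often reduced to the holomorphic case by means of differential operators.
The weight two Eisenstein series $E_2$ shows that this reduction can fail.
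The obstruction is that a nearly holomorphic form may generate a $(\frakg,K)$-module which is not semisimple.
Shimura \cite{Shimura} determined the exceptions among elliptic modular forms, and Pitale, Saha and Schmidt \cite{PSS} treated Siegel modular forms of degree two.
Horinaga \cite{H} settled the case of arbitrary degree over any totally real field.
We reprove his classification by a much shorter argument.

\subsection{The classification}
Let $G=\mathrm{Res}_{F/\bbQ}\Sp_{2n}$ for a totally real field $F$.
Write $K$ for the standard maximal compact subgroup of $G(\bbR)$ and $\frakg=\frakk\oplus\frakp_+\oplus\frakp_-$ for the complexified Lie algebra, with $\frakp_-$ the anti-holomorphic part.
An automorphic form $\varphi$ on $G(\bbA)$ is \emph{nearly holomorphic} when $\dim\calU(\frakp_-)\varphi<\infty$.
Let $N(\lambda)$ denote the parabolic Verma module with lowest $K$-type $\lambda$, $L(\lambda)$ its irreducible quotient, and $N(\lambda)^\vee$ its dual in the BGG category.
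Put $\rho_{i,n}=n-(i-1)/2$.

\begin{thm}[Theorem \ref{classification}]\label{intro}
Let $M$ be an indecomposable $(\frakg,K)$-module generated by finitely many nearly holomorphic automorphic forms on $G(\bbA)$.
If $M$ is reducible, then $F=\bbQ$, the length of $M$ is two, and
\[
M\cong N(\lambda_1,\ldots,\lambda_{n-i},\rho_{i,n}-1,\ldots,\rho_{i,n}-1)^\vee
\]
for an odd integer $1\le i\le n$ and integers $\lambda_1\ge\cdots\ge\lambda_{n-i}\ge\rho_{i,n}+1$.
\end{thm}

Theorem \ref{classification} also gives the socle, the quotient and the case of a regular infinitesimal character.
It thus contains Theorems 1.2.1 and 6.5.1 of \cite{H}.
In the former, the last $i$ entries of the weight are misprinted as $\rho_{i,n}+1$, which gives an irreducible module by Lemma \ref{Verma}.
The value $\rho_{i,n}-1$ is the one in \cite[Theorem 6.5.1]{H}.

\subsection{Method of proof}
The proof in \cite{H} starts from the decomposition by cuspidal support studied in \cite{H2} and from the classification of unitary highest weight modules \cite{EHW}.
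It then splits the constant term map by constructing Eisenstein series.
This requires the Siegel-Weil formula, a pullback formula and local zeta integrals at all places.

None of these is used here, because the splitting turns out to be forced algebraically.
The forms in $M$ whose constant terms grow slowly make up a unitarizable submodule $M_0$, and $M/M_0$ is a direct sum of irreducible Verma modules $N(\lambda)$.
Suppose that a lift $f\in M$ of the generator of such an $N(\lambda)$ is not holomorphic.
The main step, Proposition \ref{minor}, shows that a \emph{single} minor $\Delta\in\calU(\frakp_-)$, of some size $i$ and at a single real place, carries $f$ to a non-zero holomorphic form.
Comparing Casimir eigenvalues shows that the last $i$ entries of $\lambda$ at this place equal $\rho_{i,n}+1$.
If $F\ne\bbQ$, the weight of $\Delta f$ forces it to be a cusp form, and integration by parts gives a contradiction.

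Several ideas are borrowed.
The framework of the parabolic BGG category comes from \cite{PSS}, and the separation of the square-integrable part by constant terms is that of \cite[\S 6]{H}.
Lemma \ref{Dirac} is Parthasarathy's inequality in the form used in \cite{EHW}; its use for the irreducibility of Verma modules follows \cite{PPST}.
Lemma \ref{Verma} (2) is also obtained, by a different count, in \cite[Lemma 3.5.1]{H}.
Lemma \ref{Siegel} is the classical argument of Freitag and Weissauer for the Siegel operator; see \cite[\S 2]{W} and \cite[\S 2]{H2}.
The nearest relative of Proposition \ref{minor} is the theorem of Davidson, Enright and Stanke \cite{DES} that the maximal submodule of a reducible $N(\mu)$ with $L(\mu)$ unitarizable is a highest weight module.
Our proof is independent of that theorem.
It detects Cartan components by a Casimir eigenvalue, as in Kostant's equations for the orbit of a highest weight vector (see \cite{L}).
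All the lemmas are proved below from the textbook facts of \S 2.

\subsection*{Notation}
Let $\bfa$ be the set of real places of $F$, $d=\#\bfa$, and $\bbA=\bbR\times\bbA_\fini$ the adele ring of $\bbQ$.
The group $G(\bbR)$ acts on the product $\frakH_n^d$ of Siegel upper half spaces, and $K$ is the stabilizer of $\bfi=(\sqrt{-1}\,\mathbf{1}_n)_v$.
We identify $K$ with $\mathrm{U}(n)^d$ by $\left(\begin{smallmatrix}A&B\\-B&A\end{smallmatrix}\right)\mapsto A+\sqrt{-1}B$.

A \emph{weight} is an element $\lambda=(\lambda_{a,v})$ of $(\bbZ^n)^\bfa$.
The standard basis $e_{a,v}$ is orthonormal for the inner product $(\,,\,)$.
The weights of $\frakp_\pm=\bigoplus_v\frakp_{\pm,v}$ are the $\pm(e_{a,v}+e_{b,v})$.
We call $\lambda$ \emph{dominant} if $\lambda_{1,v}\ge\cdots\ge\lambda_{n,v}$ for all $v$, and then $V_\lambda$ is the irreducible representation of $K$, or of $\GL_n(\bbC)^d$, with highest weight $\lambda$.
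The relation $\nu\ge\lambda$ is meant entry by entry.
Put $\rho=(-1,\ldots,-n)_v$ and $c(\lambda)=(\lambda,\lambda+2\rho)$, so that
\begin{equation}\tag{C}\label{C}
c(\lambda+\xi)-c(\lambda)=\sum_{a,v}\xi_{a,v}\bigl(\xi_{a,v}+2(\lambda_{a,v}-a)\bigr).
\end{equation}
The number $\rho_{i,n}$ is the mean of $n-i+1,\ldots,n$.

A vector in a $(\frakg,K)$-module is \emph{of type $\lambda$} if it lies in the $V_\lambda$-isotypic component, and \emph{holomorphic} if $\frakp_-$ kills it.
It is \emph{$K$-highest} if it is a non-zero weight vector killed by the root vectors for $e_{a,v}-e_{b,v}$, $a<b$.
Since $\frakp_\pm$ is abelian, $\calU(\frakp_\pm)$ is the symmetric algebra $S(\frakp_\pm)=\bigoplus_\ell S^\ell(\frakp_\pm)$.
The invariant form $\kappa(X,Y)=\frac12\sum_v\mathrm{tr}(X_vY_v)$ on $\frakg$ induces $(\,,\,)$ on weights.
A bar denotes conjugation with respect to $\mathrm{Lie}(G(\bbR))$.

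\section{Preliminaries on representations and automorphic forms}

This section lists the standard results on which the proof depends.

\subsection{Representations of $K$}
We need three facts; see \cite{GW}.

\begin{itemize}
\item[(K1)]
Each highest weight of $W\otimes V_\lambda$ is the sum of $\lambda$ and a weight of $W$.
The \emph{Cartan component} $V_{\tau+\lambda}$ occurs once in $V_\tau\otimes V_\lambda$ and is generated by the product of the highest weight vectors.
For $\kappa$-dual bases $\{Y_\alpha\}$, $\{Y^\alpha\}$ of $\frakk$, put
\[
T=\sum_\alpha Y_\alpha\otimes Y^\alpha .
\]
On $V_\tau\otimes V_\lambda$, the operator $T$ acts by $(\tau,\lambda)$ on the Cartan component and by a strictly smaller scalar on each other component.
(The scalar on $V_\nu$ is $(c(\nu)-c(\tau)-c(\lambda))/2$.)

\item[(K2)]
Identify $\frakp_{-,v}$ with the space of quadratic forms in $n$ variables, and let $X_{a,b,v}$ be the product of the $a$-th and $b$-th variables.
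The minor
\[
\Delta_{j,v}=\det(X_{a,b,v})_{n-j<a,b\le n}\in S^j(\frakp_-),\qquad 1\le j\le n,
\]
has weight $-2(e_{n-j+1,v}+\cdots+e_{n,v})$.
The $K$-module $S(\frakp_-)$ is multiplicity free, and its $K$-highest vectors are the monomials in the $\Delta_{j,v}$, up to scalars.
Dually, $S(\frakp_+)$ is the sum of the $V_\tau$ for which $\tau$ has non-negative even entries, each taken once \cite[\S 5.7]{GW}.

\item[(K3)]
For a single factor $\mathrm{U}(n)$, the Littlewood-Richardson rule has the following two special cases.
\begin{itemize}
\item[(a)] If $V_\nu$ occurs in $V_{-2e_n}\otimes V_\lambda$, then $\nu_a\ge\lambda_{a+1}$ for all $a<n$.
\item[(b)] Let the last $i$ entries of $\lambda$ be equal, let $\xi=(\xi_1,\ldots,\xi_i)$ and $\tau$ be partitions, and suppose that $\nu=\lambda+(0,\ldots,0,\xi_1,\ldots,\xi_i)$ is dominant.
Then $V_\nu$ occurs in $V_\tau\otimes V_\lambda$ once if $\tau=\xi$, and not at all otherwise.
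Indeed, the skew diagram $\nu/\lambda$ is the ordinary diagram of $\xi$.
\end{itemize}
\end{itemize}

\subsection{The parabolic BGG category}
Let $\calO^\frakp$ be the category of finitely generated $(\frakg,K)$-modules on which $\frakp_-$ acts locally finitely.
Its objects have finite length and finite $K$-multiplicities, and it has an exact duality $M\mapsto M^\vee$ fixing the irreducible objects \cite[Chapters 1, 3 and 9]{Hum}.
Unitarizable objects are semisimple.
The irreducible objects are the unique irreducible quotients $L(\lambda)$ of the modules
\[
N(\lambda)=\calU(\frakg)\otimes_{\calU(\frakk\oplus\frakp_-)}V_\lambda\cong S(\frakp_+)\otimes V_\lambda .
\]
A holomorphic $K$-highest vector of weight $\lambda$ generates a quotient of $N(\lambda)$.
Dually, composition with the projection $N(\mu)^\vee\to V_\mu$ gives
\begin{equation}\label{Frobenius}
\Hom_{(\frakg,K)}(M,N(\mu)^\vee)\cong\Hom_K(M/\frakp_+M,V_\mu).
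\end{equation}
If $V$ is an irreducible $K$-submodule of $M\in\calO^\frakp$, then $S^\ell(\frakp_-)V=0$ for large $\ell$.
The last non-zero space $S^\ell(\frakp_-)V$ consists of holomorphic vectors.
In particular, every non-zero object has a holomorphic $K$-highest vector.

\subsection{Automorphic forms on $G(\bbA)$}
By the Poincar\'e-Birkhoff-Witt theorem, finitely many nearly holomorphic automorphic forms generate an object of $\calO^\frakp$.

For a standard parabolic subgroup $P$, let $N_P$ be its unipotent radical, $\delta_P$ its modulus character and $A_P^\infty$ the identity component of the real points of its split component.
The constant term $\varphi_P$ of an automorphic form $\varphi$ is finite under left translation by $A_P^\infty$ \cite[I.3.2]{MW}.
Its generalized eigencharacters are the \emph{exponents} of $\varphi$ along $P$.
We use two general theorems.

\begin{itemize}
\item[(A1)] (Langlands' criterion \cite[I.4.11]{MW}.)
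Suppose that, for each standard $P\ne G$ and each exponent $\chi$ of $\varphi$ along $P$, the real part of $\chi\delta_P^{-1/2}$ is a combination of the simple roots of $P$ with strictly negative coefficients.
Then $\varphi$ is square-integrable on $G(\bbQ)\backslash G(\bbA)$.

\item[(A2)]
Cusp forms decrease rapidly \cite[I.2.18]{MW}.
Hence the Petersson product of an automorphic form $\varphi$ with a cusp form $h$ converges, is $K$-invariant, and satisfies $\langle X\varphi,h\rangle=-\langle\varphi,\overline{X}h\rangle$ for $X\in\frakg$.
\end{itemize}

Let $P_i$, $1\le i\le n$, be the standard maximal parabolic subgroup with Levi factor $\mathrm{Res}_{F/\bbQ}(\GL_i\times\Sp_{2(n-i)})$.
For $A\in\GL_n$ put $\bfm(A)=\diag(A,{}^tA^{-1})$.
The group $A_{P_i}^\infty$ consists of the elements $\bfm_i(t)=\bfm(\diag(t\mathbf{1}_i,\mathbf{1}_{n-i}))$, with the same $t>0$ at all real places, and
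\[
\delta_{P_i}^{1/2}(\bfm_i(t))=t^{di\rho_{i,n}}.
\]

\section{Computations with the Casimir element}

This section is purely algebraic.
We bound the lengths of two families of Verma modules, and then study how a module of the first family can extend a unitarizable module.

\subsection{Parthasarathy's inequality}
Let $\Omega$ be the Casimir element of $\kappa$, and let $\{X_\beta\}$ be a basis of $\frakp_-$ that is orthonormal for the positive definite form $\kappa(X,\overline{Y})$.
For a vector $u$ of type $\nu$, the usual expression for $\Omega$ reads
\begin{equation}\label{Casimir}
\Omega u=c(\nu)u+2\sum_\beta\overline{X}_\beta X_\beta u .
\end{equation}
Thus $\Omega$ acts by $c(\nu)$ on holomorphic vectors of type $\nu$, and hence on $N(\nu)$.

\begin{lem}\label{Dirac}
Let $M_0\in\calO^\frakp$ be unitarizable, with $\Omega$ acting by a scalar $c_0$, and let $u\in M_0$ be a non-zero vector of type $\nu$.
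Then $c(\nu)\ge c_0$, with equality if and only if $u$ is holomorphic.
If equality holds, then $u\notin\frakp_+M_0$.
\end{lem}
\begin{proof}
Pairing \eqref{Casimir} with $u$ gives $(c(\nu)-c_0)\|u\|^2=2\sum_\beta\|X_\beta u\|^2$.
The last assertion holds because holomorphic vectors are orthogonal to $\frakp_+M_0$.
\end{proof}

\subsection{Lengths of certain Verma modules}

\begin{dfn}
A dominant weight $\lambda$ is \emph{large} if there are integers $1\le i\le n$ and $k\ge\rho_{i,n}$ such that $\lambda_{a,v}=k$ for all $a>n-i$ and all $v\in\bfa$.
\end{dfn}

\begin{lem}\label{Verma}
Let $\lambda$ be a dominant weight whose last $i\ge1$ entries equal $k$ at every place.
\begin{enumerate}
\item Suppose $k\ge\rho_{i,n}$.
Then $c(\nu)>c(\lambda)$ for every dominant $\nu\ge\lambda$ other than $\lambda$, and $N(\lambda)$ is irreducible.
\item Suppose $d=1$, $k=\rho_{i,n}-1$, and $\lambda_a\ge\rho_{i,n}+1$ for $a\le n-i$.
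Then $N(\lambda)$ has length at most two.
\end{enumerate}
\end{lem}
\begin{proof}
A composition factor $L(\nu)$ of $N(\lambda)$ contributes a $K$-type $V_\nu$ with $c(\nu)=c(\lambda)$.
So the length is at most the number of such $K$-types in $N(\lambda)$, counted with multiplicity.
They satisfy $\nu\ge\lambda$ by (K1).

Let $\nu=\lambda+\xi$ be dominant with $\xi\ge0$.
For each $v$, the sequence $(\xi_{a,v})_{a>n-i}$ is non-increasing.
Chebyshev's sum inequality gives $\sum_{a>n-i}a\,\xi_{a,v}\le\rho_{i,n}\sum_{a>n-i}\xi_{a,v}$, with equality only if this sequence is constant.
By \eqref{C},
\begin{equation}\label{Chebyshev}
\begin{split}
c(\nu)-c(\lambda)\ge{}&\sum_{v}\sum_{a\le n-i}\xi_{a,v}\bigl(\xi_{a,v}+2(\lambda_{a,v}-a)\bigr)\\
&+\sum_{v}\sum_{a>n-i}\xi_{a,v}\bigl(\xi_{a,v}+2(k-\rho_{i,n})\bigr).
\end{split}
\end{equation}
In case (1) we have $\lambda_{a,v}\ge\rho_{i,n}>a$ for $a\le n-i$.
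The right side is therefore at least $(\xi,\xi)$, which proves (1).

In case (2) we have $2(\lambda_a-a)\ge i+3$ for $a\le n-i$, and the second sum is $\sum_{a>n-i}\xi_a(\xi_a-2)\ge-i$.
Let $V_\nu$ occur in $N(\lambda)$ with $c(\nu)=c(\lambda)$.
These two bounds force $\xi_a=0$ for $a\le n-i$.
By (K2) and (K3)(b), the remaining $\xi_a$ are even and $V_\nu$ occurs only once.
Each $\xi_a(\xi_a-2)$ is now non-negative, so all of them vanish and \eqref{Chebyshev} is an equality.
Hence $(\xi_a)_{a>n-i}$ is $(0,\ldots,0)$ or $(2,\ldots,2)$.
\end{proof}

\subsection{Lowering by a single minor}

\begin{prop}\label{minor}
Let $\lambda$ be a large weight with last entry $k$, and put $j=2(n-k)+3$, so that $k=\rho_{j,n}+1$.
Let $M\in\calO^\frakp$, and let $M_0\subset M$ be a unitarizable submodule on which $\Omega$ acts by $c(\lambda)$.
Suppose that $f\in M$ is $K$-highest of weight $\lambda$ and that
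\[
0\ne\frakp_-f\subset M_0 .
\]
Then $1\le j\le n$, and there is a place $v$ such that the last $j$ entries of $\lambda$ at $v$ equal $k$ and $\Delta_{j,v}f$ is non-zero and holomorphic.
\end{prop}
\begin{proof}
Put $V=\calU(\frakk)f\cong V_\lambda$, and let $m\colon S(\frakp_-)\otimes V\to M$ be the $K$-map $D\otimes u\mapsto Du$.
It sends the part of positive degree into $M_0$.

\emph{Step 1. The map $m$ kills every component of $\frakp_{-,v}\otimes V$ except possibly the Cartan component.}
We omit $v$ from the notation.
Let $r$ be the number of entries of $\lambda$ at $v$ that exceed $k$.
With $i$ as in the definition of a large weight, we have $r\le n-i$, so $2k\ge 2n-i+1\ge n+r+1$.
By (K1), a component has highest weight $\nu=\lambda-e_a-e_b$ with $a\le b$.
It is the Cartan component if $a=n$, and (K3)(a) excludes $r<a<n$.
Suppose then that $a\le r$.
The numbers $x_p=\lambda_p-p$ are strictly decreasing, so
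\[
x_a+x_b\ge x_a+x_n\ge(k+1-r)+(k-n)\ge2,
\]
and the first inequality is strict if $a=b$.
By \eqref{C}, the difference $c(\nu)-c(\lambda)$ is $2-2(x_a+x_b)$ if $a<b$, and $4-2(x_a+x_b)$ if $a=b$.
In both cases it is negative, so $V_\nu$ does not occur in $M_0$ by Lemma \ref{Dirac}.

\emph{Step 2. The $K$-module $S^\ell(\frakp_-)V$ is generated by the vectors $Df$, where $D\in S^\ell(\frakp_-)$ is a monomial in those $\Delta_{p,v}$ for which $\lambda_{n-p+1,v}=k$.}
On the Cartan component of $\frakp_{-,v}\otimes V$, the operator $T$ acts by $(-2e_{n,v},\lambda)=-2k$.
So Step 1 gives $mT=-2k\,m$ on $\frakp_-\otimes V$.
Since $\frakk$ acts by derivations on the commutative algebra $S(\frakp_-)$, for $X_1,\ldots,X_\ell\in\frakp_-$ and $u\in V$ we get
\[
mT(X_1\cdots X_\ell\otimes u)=\sum_{p=1}^\ell\Bigl(\prod_{q\ne p}X_q\Bigr)\,mT(X_p\otimes u)=-2k\ell\,X_1\cdots X_\ell u .
\]
Thus $m$ kills every eigenspace of $T$ in $S^\ell(\frakp_-)\otimes V$ whose eigenvalue is not $-2k\ell$.

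Now let $V_\tau\subset S^\ell(\frakp_-)$.
The entries of $\tau$ are non-positive with sum $-2\ell$, and the entries of $\lambda$ are at least $k$.
Hence $(\tau,\lambda)\le-2k\ell$, with equality only if $\tau_{a,v}=0$ whenever $\lambda_{a,v}>k$.
By (K1), the eigenvalue $-2k\ell$ occurs in $V_\tau\otimes V$ only for such $\tau$, and only on the Cartan component.
The claim follows from (K2).

\emph{Step 3. A surviving monomial of top degree is a single minor.}
Let $\ell\ge1$ be maximal with $S^\ell(\frakp_-)V\ne0$.
Choose a monomial $D$ as in Step 2 with $Df\ne0$, and let $\tau$ be its weight.
Then $Df\in M_0$ is holomorphic and $K$-highest, so $c(\lambda+\tau)=c(\lambda)$.

Suppose that $D=D_1D_2$ with non-constant monomials $D_1,D_2$ of weights $\tau_1,\tau_2$.
Since $Df\ne0$, the vectors $D_1f,D_2f\in M_0$ are $K$-highest and not holomorphic.
Lemma \ref{Dirac} gives $c(\lambda+\tau_1)>c(\lambda)$ and $c(\lambda+\tau_2)>c(\lambda)$.
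Also $(\tau_1,\tau_2)\ge0$, as both weights have non-positive entries.
Therefore
\[
c(\lambda+\tau)-c(\lambda)=\sum_{q=1,2}\bigl(c(\lambda+\tau_q)-c(\lambda)\bigr)+2(\tau_1,\tau_2)>0,
\]
a contradiction.
So $D=\Delta_{p,v}$ for some $p$ and $v$ with $\lambda_{n-p+1,v}=k$.
Finally, \eqref{C} gives
\[
0=c(\lambda+\tau)-c(\lambda)=4p\,(\rho_{p,n}+1-k),
\]
that is, $p=j$.
\end{proof}

\section{Constant terms}

We now show that a module of nearly holomorphic automorphic forms has a unitarizable submodule modulo which only large weights carry holomorphic vectors.

\subsection{Weights of holomorphic constant terms}

\begin{lem}\label{Siegel}
Let $h$ be a smooth $K$-finite function on $N_{P_i}(\bbA)P_i(\bbQ)\backslash G(\bbA)$ which is right invariant under an open subgroup of $G(\bbA_\fini)$.
Suppose that $h$ is holomorphic and $K$-highest of weight $\lambda$.
Then there is an integer $k$ such that $\lambda_{a,v}=k$ for all $a>n-i$ and all $v$, and
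\[
h(\bfm_i(t)g)=t^{dik}h(g),\qquad t>0,\ g\in G(\bbA).
\]
\end{lem}
\begin{proof}
Let $\sigma$ be the action of $\GL_n(\bbC)^d$ on $V_\lambda$, and put $J(g,z)=Cz+D$ for $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)\in G(\bbR)$.
Fix any $g_0\in G(\bbA_\fini)$ such that $h$ is not identically zero on $G(\bbR)g_0$.
By the usual correspondence between functions on $G(\bbR)$ and on $\frakH_n^d$, there are a non-zero holomorphic map $H\colon\frakH_n^d\to V_\lambda$ and a non-zero linear form $\eta$ on $V_\lambda$ with
\begin{equation}\label{dictionary}
h(gg_0)=\eta\bigl(\sigma(J(g,\bfi))^{-1}H(g\bfi)\bigr),\qquad g\in G(\bbR).
\end{equation}
The $K$-translates of $\eta$ span $V_\lambda^*$.
So if the function \eqref{dictionary} is left invariant under $\gamma\in G(\bbR)$, then $H(\gamma z)=\sigma(J(\gamma,z))H(z)$.

Let $z'$ be the lower right block of $z$ of size $n-i$.
The group $N_{P_i}(\bbR)$ contains all real translations of $z$ that fix $z'$.
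As $H$ is holomorphic and the fibers of $z\mapsto z'$ are convex, $H(z)$ depends only on $z'$.
Now let
\[
A=\begin{pmatrix}A_1&x\\0&\mathbf{1}_{n-i}\end{pmatrix}\in\GL_n(\bbR)^d .
\]
The element $\bfm(A)$ does not change $z'$, and $J(\bfm(A),z)={}^tA^{-1}$.
Hence $\sigma({}^tA)$ fixes every value of $H$ whenever \eqref{dictionary} is left invariant under $\bfm(A)$.

This applies first to $A_1=\mathbf{1}_i$ and arbitrary $x$.
So the values of $H$ lie in the subspace $W\subset V_\lambda$ fixed by the matrices $\left(\begin{smallmatrix}\mathbf{1}_i&0\\ *&\mathbf{1}_{n-i}\end{smallmatrix}\right)$.
This subspace is the irreducible $(\GL_i(\bbC)\times\GL_{n-i}(\bbC))^d$-module generated by the lowest weight vector of $V_\lambda$.
Under $\GL_i(\bbC)^d$ it is therefore isotypic, with highest weight $(\lambda_{n-i+1,v},\ldots,\lambda_{n,v})_v$.

It applies next to $x=0$ and $A_1\in\GL_i(\calO_F)$ with $A_1\equiv\mathbf{1}_i$ modulo a sufficiently small non-zero ideal $\frakn$.
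Indeed, $\bfm(A)$ then lies in $P_i(\bbQ)$, and its finite part, conjugated by $g_0$, fixes $h$ on the right.
The stabilizer in $\GL_i(\bbC)^d$ of a non-zero value of $H$ thus contains the elementary matrices with off-diagonal entry in $\frakn$.
Since $\frakn$ is Zariski dense in $\bbC^d$, this stabilizer contains $\SL_i(\bbC)^d$.
Hence $\lambda_{n-i+1,v}=\cdots=\lambda_{n,v}=:k_v$, and $\GL_i(\bbC)^d$ acts on $W$ by $\prod_v\det_v^{k_v}$.

Taking $A_1=\diag(\varepsilon,1,\ldots,1)$, we find $\sum_vk_v\log|\varepsilon|_v=0$ for all units $\varepsilon\equiv1\bmod\frakn$.
By Dirichlet's unit theorem, the $k_v$ have a common value $k$.
Then $\sigma(\diag(t\mathbf{1}_i,\mathbf{1}_{n-i}))$ acts on $W$ by $t^{dik}$, and \eqref{dictionary} gives the last assertion.
\end{proof}

\subsection{The square-integrable part}

\begin{prop}\label{global}
Let $M$ be generated by finitely many nearly holomorphic automorphic forms on $G(\bbA)$.
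Then $M$ has a unitarizable submodule $M_0$ such that every holomorphic $K$-highest vector of $M/M_0$ has large weight.
\end{prop}
\begin{proof}
For $\varphi\in M$ write $\varphi_{P_i}=\sum_{s\in\bbC}\varphi_{i,s}$, where $\varphi_{i,s}$ lies in the generalized eigenspace of $A_{P_i}^\infty$ for the character $\bfm_i(t)\mapsto t^{dis}$.
Each $\varphi_{i,s}$ is left invariant under $N_{P_i}(\bbA)P_i(\bbQ)$, and the map $\varphi\mapsto\varphi_{i,s}$ commutes with $(\frakg,K)$ and preserves right invariance under open subgroups of $G(\bbA_\fini)$.
Define a submodule of $M$ by
\[
M_0=\{\varphi\in M\mid\varphi_{i,s}=0\text{ whenever }1\le i\le n\text{ and }\mathrm{Re}(s)\ge\rho_{i,n}\}.
\]

Let $\chi$ be an exponent of $\varphi\in M_0$ along a standard $P\ne G$.
The simple roots $\alpha_i$ of $P$ correspond to the groups $P_i\supset P$.
For such an $i$, the function $\varphi_P$ is a constant term of $\varphi_{P_i}$, so $\chi$ restricts to an exponent of $\varphi$ along $P_i$.
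On $A_{P_i}^\infty$ we have $\delta_P=\delta_{P_i}$, the root $\alpha_i$ is a positive power of $t$, and the other simple roots are trivial.
Hence $\alpha_i$ has negative coefficient in the real part of $\chi\delta_P^{-1/2}$.
By (A1), the module $M_0$ consists of square-integrable forms, and so it is unitarizable.

A holomorphic $K$-highest vector of $M/M_0$, of weight $\lambda$, lifts to a $K$-highest vector $f\notin M_0$ with $\frakp_-f\subset M_0$.
Choose $i$ and $s$ with $\mathrm{Re}(s)\ge\rho_{i,n}$ and $f_{i,s}\ne0$.
Then $f_{i,s}$ is holomorphic and $K$-highest of weight $\lambda$.
By Lemma \ref{Siegel}, the last $i$ entries of $\lambda$ at all places equal one integer $k$, and $k=s$.
Thus $k\ge\rho_{i,n}$.
\end{proof}

\section{Structure of modules generated by nearly holomorphic automorphic forms}

In this section $M$ is an indecomposable $(\frakg,K)$-module generated by finitely many nearly holomorphic automorphic forms on $G(\bbA)$, and $M_0$ is the submodule of Proposition \ref{global}.

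\subsection{Generators}
Since $M$ is indecomposable of finite length, $\Omega$ has a single generalized eigenvalue $c_0$ on $M$.
It acts by the scalar $c_0$ on the semisimple module $M_0$.
Call a $K$-highest vector of weight $\lambda$ \emph{critical} if $c(\lambda)=c_0$.
By \eqref{Casimir}, every holomorphic $K$-highest vector in a quotient of $M$ is critical.

\begin{lem}\label{generators}
The following assertions hold.
\begin{enumerate}
\item The critical vectors generate $M$.
\item If $f\in M\setminus M_0$ is critical of weight $\lambda$, then $\lambda$ is large and $\frakp_-f\subset M_0$.
\item We have $M_0\cap\frakp_+M=\frakp_+M_0$.
\end{enumerate}
\end{lem}
\begin{proof}
The quotient of $M$ by the submodule generated by its critical vectors has no critical vector.
It then has no holomorphic $K$-highest vector, so it is zero.
This proves (1).

For (2), let $V\subset M/M_0$ be the $K$-module generated by the image of $f$, and let $\ell\ge0$ be maximal with $S^\ell(\frakp_-)V\ne0$.
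This space contains a holomorphic $K$-highest vector, say of weight $\nu$.
Then $c(\nu)=c_0=c(\lambda)$, and $\nu$ is large by Proposition \ref{global}.
By (K1), the entries of $\lambda-\nu$ are non-negative with sum $2\ell$.
Lemma \ref{Verma} (1), applied to $\nu$, forces $\lambda=\nu$ and $\ell=0$.

By (1), (2) and Lemma \ref{Verma} (1), the module $M/M_0$ is a sum, hence a direct sum, of irreducible Verma modules.
It is thus free over $S(\frakp_+)$.
So $M_0$ is a direct summand of $M$ as an $S(\frakp_+)$-module, which gives (3).
\end{proof}

\subsection{The classification}

\begin{thm}\label{classification}
Suppose that $M$ is reducible.
Then $F=\bbQ$, and there are an odd integer $1\le i\le n$ and integers $\lambda_1\ge\cdots\ge\lambda_{n-i}\ge\rho_{i,n}+1$ with the following property.
For
\begin{align*}
\lambda&=(\lambda_1,\ldots,\lambda_{n-i},\rho_{i,n}+1,\ldots,\rho_{i,n}+1),\\
\mu&=(\lambda_1,\ldots,\lambda_{n-i},\rho_{i,n}-1,\ldots,\rho_{i,n}-1),
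\end{align*}
the module $M$ is isomorphic to $N(\mu)^\vee$ and has length two, with socle $L(\mu)$ and quotient $L(\lambda)$.
If the infinitesimal character of $M$ is regular, then $i=1$.
\end{thm}
\begin{proof}
A holomorphic critical vector generates an irreducible module.
For a vector in $M_0$ this follows from semisimplicity, and for the others from Lemma \ref{generators} (2) and Lemma \ref{Verma} (1).
Since $M$ is not semisimple, Lemma \ref{generators} (1) provides a critical vector $f$ that is not holomorphic.
Let $\lambda$ be its weight.
Lemma \ref{Dirac} shows that $f\notin M_0$, so $\lambda$ is large and $0\ne\frakp_-f\subset M_0$.

Let $k$ be the last entry of $\lambda$ and put $i=2(n-k)+3$, an odd integer.
By Proposition \ref{minor}, we have $1\le i\le n$, and there is a place $v$ at which the last $i$ entries of $\lambda$ equal $k=\rho_{i,n}+1$ and for which
\[
h=\Delta_{i,v}f\in M_0
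\]
is non-zero and holomorphic.
The vector $h$ is $K$-highest, and its weight $\mu$ arises from $\lambda$ by subtracting $2$ from those $i$ entries.

Suppose that $F$ has a second real place $w$.
Then $\mu_{n,v}=k-2$ and $\mu_{n,w}=k$.
By Lemma \ref{Siegel}, the constant terms of $h$ along $P_1,\ldots,P_n$ all vanish, so $h$ is a cusp form.
The vector $\overline{\Delta}_{i,v}h$ lies in the $K$-module $\frakp_+M_0$, which does not contain $V_\lambda$ by Lemma \ref{Dirac}.
Now (A2) gives
\[
\langle h,h\rangle=\langle\Delta_{i,v}f,h\rangle=(-1)^i\langle f,\overline{\Delta}_{i,v}h\rangle=0,
\]
which is absurd.
Hence $F=\bbQ$, and $\lambda$ and $\mu$ have the stated form.

Put $E=\calU(\frakg)f$ and $E_0=\calU(\frakg)h\cong L(\mu)$.
The image of $f$ in $M/E_0$ is non-zero and is killed by $\Delta_{i,v}$.
Proposition \ref{minor}, applied to $M_0/E_0\subset M/E_0$, shows that this image is holomorphic.
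As $N(\lambda)$ is irreducible, $E/E_0\cong L(\lambda)$ and $E$ has length two.

By Lemma \ref{Dirac} and Lemma \ref{generators} (3), we have $h\notin\frakp_+M$.
So \eqref{Frobenius} yields a homomorphism $\phi\colon M\to N(\mu)^\vee$ with $\phi(h)\ne0$.
The vector $\phi(f)$ is not holomorphic, because $\Delta_{i,v}\phi(f)=\phi(h)$.
On the other hand, every vector of type $\lambda$ in $\phi(E_0)\cong E_0$ is holomorphic by Lemma \ref{Dirac}.
Hence $0\ne\phi(E_0)\subsetneq\phi(E)$.
Since $N(\mu)^\vee$ has length at most two by Lemma \ref{Verma} (2), the map $\phi$ restricts to an isomorphism $E\to N(\mu)^\vee$.
Thus $M=E\oplus\ker\phi$, and indecomposability gives $M=E\cong N(\mu)^\vee$, with socle $E_0$.

Finally, if $i\ge3$, then $n-i<k\le n$.
The $k$-th entry of the Harish-Chandra parameter $\lambda+\rho$ is then zero, so the infinitesimal character is singular.
\end{proof}

\begin{rem}
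For $n=1$ and $F=\bbQ$, the form $f$ attached to $E_2$ illustrates the proof: here $k=2$, $i=1$, the form $h$ is a non-zero constant, and $M\cong N(0)^\vee$.
Like \cite[Theorem 6.5.1]{H}, the theorem does not assert that every listed module occurs.
The Eisenstein series of \cite{H} also give information on the action of $G(\bbA_\fini)$, which our argument does not address.
\end{rem}

\end{document}
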